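\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Symmetry breaking on Carnot groups]{Symmetry breaking for isoperimetric sets and Sobolev extremals on Carnot groups}
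\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizing sequences for the Sobolev inequality on a Carnot group converge, after translations and dilations, to a single concentration profile. In the Euclidean space, and in the Heisenberg groups for $p=1,2$, this profile is unique and has all the rotational symmetries of the group. We show that both properties fail in general. For every compact Lie group $K$ and every $p_0\ge1$ there is a Carnot group on which $K$ acts by isometric automorphisms, such that no isoperimetric set, and no extremal of the Sobolev inequality with $1\le p\le p_0$, is preserved by any non-trivial element of $K$, even up to translations and dilations. For every $N$ there is a Carnot group with $N$ pairwise non-congruent isoperimetric sets of equal volume. Both results follow from a construction that encodes the minimization of an arbitrary coercive polynomial in the isoperimetric problem of a Carnot group.
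\end{abstract}
\maketitle

\section{Introduction}

When an imbedding is invariant under a non-compact group, a bounded sequence can often be written, up to a remainder that vanishes in the target space, as a sum of fixed profiles moved by the group. For Sobolev spaces this goes back to Lions \cite{Lions} and Solimini \cite{Solimini}. Adimurthi and Tintarev \cite{AT} obtained such a decomposition for functions of bounded variation, on $\R^N$ and on Carnot groups. In a minimization problem only one profile survives, and the next question is what this profile is. On a Carnot group $G$ of homogeneous dimension $Q$ the basic problem is the Sobolev (Folland--Stein) inequality
\begin{equation}\label{eq:sob}
\mathcal S_p\|u\|_{p^*}\le\|\nabla u\|_p,\qquad p^*=\frac{pQ}{Q-p},\quad 1\le p<Q,
\end{equation}
with the best constant $\mathcal S_p$. For $p=1$ the right hand side is the total variation.

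\begin{defn}
An \emph{extremal} is a non-zero function that gives equality in (\ref{eq:sob}). A set is \emph{isoperimetric} if its characteristic function is an extremal for $p=1$. Two functions $u,u'$ are \emph{equivalent} if $u'=c\,u(g\,\delta_t(\cdot))$ for some $c\neq0$, $g\in G$ and a dilation $\delta_t$. Two sets are \emph{congruent} if an isometry of $G$ maps one onto the other, up to a null set.
\end{defn}

Isoperimetric sets exist in every Carnot group by Leonardi and Rigot \cite{LR}, and extremals for $p>1$ exist by Vassilev \cite{Vassilev}. Their classification is a central problem of the subject, see \cite{DGN}. In all cases known to us where it has been solved, there is one extremal up to equivalence, and consequently it inherits the rotational symmetries of the group. In $\R^N$ this is classical \cite{Talenti}. For $p=2$ it was proved on the Heisenberg groups by Jerison and Lee \cite{JL}. On groups of Heisenberg type it is a part of the conjecture of Garofalo and Vassilev \cite{GV}; the best constant was found in \cite{QYang} and the extremals are classified in \cite{ZYang}. For $p=1$ on the Heisenberg groups it is the conjecture of Pansu \cite{Pansu}, confirmed under regularity or symmetry assumptions in \cite{RR,FM} and in full in the recent preprints of Chen, Kao and Lien \cite{CKL1,CKL2}. Non-symmetric optimal sets were known for the isodiametric problem \cite{LRV}, but we know of no earlier example of non-symmetry or non-uniqueness for (\ref{eq:sob}).

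This paper shows that there is no such theorem for general Carnot groups. Any compact Lie group can act by isometric automorphisms of a Carnot group so that it permutes \emph{freely} the equivalence classes of extremals, for all $p$ in a given bounded range. In particular, isoperimetric sets, and least energy solutions of the Yamabe equation $-\Delta u=u^{(Q+2)/(Q-2)}$, may form families of any dimension modulo translations and dilations. No symmetrization that preserves the volume, does not increase the perimeter and produces rotationally invariant sets can exist in such a group. Nor is uniqueness restored by taking all isometries into account: there can be any finite number of non-congruent isoperimetric sets.

Our groups are extensions of a Euclidean base. The fiber has a very large center, whose elements arise as commutators of $r$ horizontal vectors transported from points $x_1,\dots,x_r$ of the base, with a coefficient that is a prescribed polynomial of the covariance matrix of these points. The volume of an almost optimal set then depends on the shape of its projection to the base through a prescribed non-convex function. The main difficulty is that a symmetric mixture of rotated copies of the best shape is almost as good as one copy, far below the precision of the available estimates. We exclude mixtures by an exact inequality: the logarithmic derivatives of a minimizer of the logarithmic Sobolev functional have kurtosis at most that of a Gaussian.

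Section 2 lists the known facts that we use. In Section 3 we reduce the isoperimetric problem on $G\times\R^k$, for large $k$, to the logarithmic Sobolev inequality on $G$ by means of a profile decomposition. In Section 4 we prove the kurtosis bound, in Section 5 we construct the groups, and in Section 6 we draw the conclusions. The main results are Theorem \ref{thm:sym} on symmetry breaking, Theorem \ref{thm:non} on non-uniqueness, and Theorem \ref{thm:main}, on which both rest.

\section{Space $\dot{BV}(G)$}

A Carnot group $G$ is a connected, simply connected stratified Lie group with a scalar product on the first stratum $\mathfrak g_1$ and a Haar measure. We assume $Q\ge3$. The symbols $\nabla$, $\dv$, $\Delta$ and $H^1$ refer to left invariant horizontal vector fields, and $B_1$ is the unit ball of the Carnot--Carath\'eodory distance.

\begin{defn}
The space $\dot{BV}(G)$ consists of all $u\in L^{1^*}(G)$ for which
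\[
\|Du\|=\sup\Big\{\int u\dv\psi:\ \psi\in C^1_c(G;\mathfrak g_1),\ |\psi|\le1\Big\}
\]
is finite, and $\Per(E)=\|D1_E\|$. For an integrable $f\ge0$ we set
\[
I(f)=4\int|\nabla\sqrt f|^2,\qquad H(f)=-\int f\log f,\qquad J(f)=\tfrac12I(f)+H(f).
\]
The infimum of $J$ over probability densities with $I(f)<\infty$ is denoted by $\Lambda$.
\end{defn}

We also write $H(y)$ and $H(y\,|\,y')$ for the differential entropy and the conditional entropy of random variables. The following properties will be used.

\begin{enumerate}
\item \emph{Sobolev inequality.} Averaging $1_E$ over balls of volume $2|E|$, as in \cite{CS}, and using the coarea formula one gets $\|u\|_{1^*}\le4|B_1|^{-1/Q}\|Du\|$. By the Jensen inequality, a probability density satisfies
\begin{equation}\label{eq:H}
H(f)\ge\log|B_1|-Q\log(4\|Df\|),\qquad\|Df\|\le I(f)^{1/2}.
\end{equation}
Hence $\Lambda$ is finite.

\item \emph{Local compactness.} Bounded sets of $\dot{BV}(G)$ are precompact in $L^1_{\rm loc}$, and bounded sets of $H^1$ are precompact in $L^2_{\rm loc}$, see \cite{GN}.

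\item \emph{Comparison of level sets.} Call $\mathsf N:G\setminus\{e\}\to(0,\infty]$ a gauge if it is homogeneous of degree one, and $1/\mathsf N$ is smooth and not identically zero. With $V=|\{\mathsf N<1\}|$ let
\[
c_p(G)=\inf_{\mathsf N}\ QV^{1/Q}\Big(\frac1V\int_{\{\mathsf N<1\}}|\nabla\mathsf N|^p\Big)^{1/p}.
\]
This number is non-decreasing in $p$. Let $\beta_p$ be the best constant in the inequality $\beta_p\|\phi\|_{p^*}\le\|v^{1-1/Q}\phi'(v)\|_p$ for functions on $(0,\infty)$ vanishing at infinity; $\beta_1=1$. Test functions $\phi(V\mathsf N^Q)$ give $\mathcal S_p\le c_p\beta_p$ (the point $e$ has zero capacity). On the other hand, if all level sets $E=\{|u|>t\}$ satisfy $\Per(E)\ge c|E|^{1-1/Q}$, then the coarea formula and the H\"older inequality give, as in \cite{Talenti}, $\|\nabla u\|_p\ge c\beta_p\|u\|_{p^*}$. \emph{Thus $u$ is not an extremal if $c>c_p(G)$.}

\item \emph{Isometries.} Every isometry of $G$ is the composition of a left translation and an automorphism that preserves $\mathfrak g_1$ and its scalar product \cite{LO}.

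\item \emph{Stam inequality} \cite{Stam}. If $(y,y')$ has a density $f$, $S=\nabla_y\log f$ is the Euclidean gradient, and $\Gamma$ is a positive definite matrix, then
\begin{equation}\label{eq:stam}
H(y\,|\,y')\ge\tfrac12\log\det(2\pi e^2\Gamma)-\tfrac12\E\langle\Gamma S,S\rangle.
\end{equation}

\item \emph{Loomis--Whitney inequality.} Let $U$, $U'$, $Z=[U,U']$ span the Heisenberg algebra, and let $\pi,\pi'$ map a point $g$ of the group to the lines $g\exp(\R U)$, $g\exp(\R U')$. Then $\int(F\circ\pi)(F'\circ\pi')\le C\|F\|_{3/2}\|F'\|_{3/2}$, see \cite{OS,FP}. Let $g$ be random, with finite entropy and moments, and let $h(U)$ be the entropy of the position of $g$ on the line $g\exp(\R U)$, given this line. Taking for $F,F'$ the powers $2/3$ of the densities of $\pi g,\pi'g$ and using the Jensen inequality, one gets $H(g)\le\frac23(H(\pi g)+H(\pi'g))+C$. Since $H(\pi g)=H(g)-h(U)$, this means
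\begin{equation}\label{eq:lw}
h(Z)\ge2h(U)+2h(U')-H(a,a')-C,
\end{equation}
where $a,a'$ are the horizontal coordinates of $g$.
\end{enumerate}

\section{Profile decomposition on $G\times\R^k$}

We need only the translational part of a profile decomposition. The proof adapts the summation over a lattice from \cite{Lions,AT}.

\begin{lem}\label{lem:pd}
Let $f_k$ be probability densities on $G$ such that $\sup_k\|Df_k\|<\infty$ and $\sup_k\int_{\{f_k\le t\}}f_k\to0$ as $t\to0$. Then, on a subsequence, there are at most countably many sequences $(g_k^{(i)})_k\subset G$, whose mutual distances tend to infinity, such that $f_k(g^{(i)}_k\cdot)\to f^{(i)}\ne0$ in $L^1_{\rm loc}$ and $\sum_i\int f^{(i)}=1$.
\end{lem}

\begin{proof}
Cover $G$ by unit balls such that the doubled balls have bounded overlap. For each $k$ enumerate them as $B_{k,i}$ in the order of decreasing mass $m_{k,i}=\int_{B_{k,i}}f_k$, so that $m_{k,i}\le C/i$. The H\"older and the Sobolev inequalities give
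\[
\int_{B_{k,i}\cap\{f_k>t\}}f_k\le C\Big(\frac{m_{k,i}}t\Big)^{1/Q}\Big(\|Df_k\|_{2B_{k,i}}+\int_{2B_{k,i}}f_k\Big).
\]
The sum over $i>M$ is at most $C(Mt)^{-1/Q}$. Hence the mass outside the first $M$ balls tends to zero as $M\to\infty$, uniformly in $k$. Pass to a diagonal subsequence, identify those sequences of centers that stay at a bounded distance, and use local compactness.
\end{proof}

\begin{cor}\label{cor:cpt}
If $|E_k|=V$ and $\Per(E_k)\to\mathcal S_1V^{1-1/Q}$, then a subsequence of left translates of $E_k$ converges in measure to an isoperimetric set.
\end{cor}

\begin{proof}
The profiles of $1_{E_k}/V$ correspond to sets $E^{(i)}$ with $\sum|E^{(i)}|=V$ and $\sum\Per(E^{(i)})\le\mathcal S_1V^{1-1/Q}$. By strict concavity there is only one.
\end{proof}

Let $b_k$ be the volume of the unit ball of $\R^k$ and let $V_k=b_kk^{-Q/2}$. With a set $E\subset G\times\R^k$ of volume $V_k$ we associate the probability density
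\[
f_E(h)=b_k^{-1}\big|\{v\in\R^k:(\delta_{1/\sqrt k}h,v)\in E\}\big|,\qquad h\in G.
\]
That logarithmic Sobolev inequalities arise from Sobolev inequalities in a growing dimension is well known, see \cite{BP}. We need convergence of minimizers.

\begin{thm}\label{thm:lim}
Let a sequence of scalar products on $\mathfrak g_1$ converge to the given one, and let $G_k=G\times\R^k$ carry the orthogonal sum of the $k$-th of them and the Euclidean one.
\begin{enumerate}
\item[(i)] For every $p\ge1$ one has $c_p(G_k)\le V_k^{1/(Q+k)}(k+\Lambda+o(1))$.
\item[(ii)] If $E_k\subset G_k$, $|E_k|=V_k$ and $\Per(E_k)\le V_k(k+\Lambda+o(1))$, then a subsequence of left translates of $f_{E_k}$ converges in $L^1(G)$ to a minimizer of $J$.
\end{enumerate}
\end{thm}

\begin{proof}
1. By truncation and mollification, $\Lambda$ is the infimum of $J$ over densities $f=c\,\phi^2e^{-\epsilon/\phi}$ with $0\le\phi\in C_c^\infty(G)$. For such $f$ define a gauge on $G_k$ by
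\[
\mathsf N(g,v)=|v|f(h)^{-1/(Q+k)},\qquad h=\delta_{\sqrt k/|v|}g.
\]
The set $\{\mathsf N<1\}$ has volume $V_kk/(Q+k)$, and under the uniform distribution on it $h$ has the density $f$. If $\mathcal Z$ is the generator of dilations, then
\[
|\nabla\mathsf N|^2=f^{-2/(Q+k)}\Big[\Big(1+\frac{\mathcal Z\log f}{Q+k}\Big)^2+\frac{k|\nabla\log f|^2}{(Q+k)^2}\Big].
\]
All the logarithmic terms have moments of every order with respect to $\sqrt f$, and $\int\mathcal Zf=-Q$. So the mean of $|\nabla\mathsf N|^p$ is $1+\frac pk(J(f)-Q+o(1))$, which gives (i).

2. Write $f_k=f_{E_k}$ and let $\psi\in C^1_c(G;\mathfrak g_1)$, $|\psi|^2<k$. Test the perimeter with vector fields whose $G$-component is $k^{-1/2}\psi(\delta_{\sqrt k}g)$, cut off for large $v$, and whose $\R^k$-component is arbitrary subject to the bound on the norm. The Euclidean isoperimetric inequality for the slices of $E_k$ yields
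\begin{equation}\label{eq:dual}
\frac{\Per(E_k)}{V_k}\ge\int f_k\dv\psi+k\int f_k^{1-1/k}\sqrt{1-|\psi|^2/k}.
\end{equation}
Note that $k\int f_k^{1-1/k}\ge k+H(f_k)$. Taking the supremum over $|\psi|\le1$ we get $\|Df_k\|+(1-1/k)H(f_k)\le C$. By (\ref{eq:H}), $\|Df_k\|$ and $|H(f_k)|$ are bounded. Then $f_k$ is bounded in $L^{1^*}$ and $\int f_k|\log f_k|\le C$, so Lemma \ref{lem:pd} applies.

3. Insert in (\ref{eq:dual}) a sum of finitely many fixed fields translated by $g_k^{(i)}$, and recall that $\frac12I(f)=\sup_\psi\int f(\dv\psi-\frac12|\psi|^2)$. This gives
\[
\Lambda\ge\tfrac12\sum_iI(f^{(i)})+\liminf H(f_k).
\]
On balls of a fixed radius around $g_k^{(i)}$ the entropies converge, by the bound in $L^{1^*}$. Outside of finitely many large balls the mass of $f_k$ is small, so by the same bound the contribution to $H(f_k)$ is bounded below by a small negative number. With $m_i=\int f^{(i)}$ we have $J(f^{(i)})\ge m_i\Lambda-m_i\log m_i$. Therefore $-\sum m_i\log m_i\le0$. There is only one profile, it has mass one, and it minimizes $J$.
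\end{proof}

\section{Minimizers of the logarithmic Sobolev functional}

Logarithmic derivatives of a minimizer along right invariant fields turn out to be eigenfunctions that saturate a logarithmic Sobolev inequality. The last step below combines Herbst's argument \cite{Ledoux} with an expansion of the kind used by Rothaus \cite{Rothaus}. We write $\Ent\phi=\E\phi\log\phi-\E\phi\log\E\phi$.

\begin{thm}\label{thm:kurt}
Let $f$ be a minimizer of $J$, and let $\E$ be the expectation with respect to $f$. Then $f$ is bounded, $I(f)=Q$, and every polynomial $\phi$ on $G$ is square integrable, with
\begin{equation}\label{eq:poinc}
\Var\phi\le\E|\nabla\phi|^2.
\end{equation}
For every right invariant vector field $R\ne0$, the function $S=Rf/f$ satisfies
\begin{equation}\label{eq:kurt}
0<\E S^2<\infty,\qquad\E S^4\le3(\E S^2)^2.
\end{equation}
\end{thm}

\begin{proof}
1. Variation by dilations gives $I(f)=Q$. The function $u=\sqrt f$ solves
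\begin{equation}\label{eq:el}
-2\Delta u=(\Lambda+2\log u)u.
\end{equation}
Since $\log_+u\in L^q$ for every $1\le q<\infty$, Moser iteration (see \cite{CDG}) gives $\sup_{gB_1}u\le C\|u\|_{L^2(g\delta_2B_1)}$. So $u$ is bounded and tends to zero at infinity. Let $\phi\in H^1_{\rm loc}$ be bounded, with $u\nabla\phi\in L^2$. Test (\ref{eq:el}) with $u\phi^2$ and substitute the result into $J(f\phi^2/\E\phi^2)\ge\Lambda$. We obtain
\begin{equation}\label{eq:lsi}
\Ent\phi^2\le2\E|\nabla\phi|^2.
\end{equation}
As usual \cite{Ledoux}, (\ref{eq:lsi}) implies Gaussian tails for the distance from $e$, and (\ref{eq:poinc}).

2. The translates $u_t=u(\exp(tR)\,\cdot)$ also solve (\ref{eq:el}), and $u_t\ne u$ for $t\ne0$. The functions $\psi_t=(u_t-u)/\|u_t-u\|_2$ satisfy $-2\Delta\psi_t=V_t\psi_t$ with $V_t\le\Lambda+2+2\log\max(u,u_t)$. Thus $V_t\le C$, and $V_t\to-\infty$ at infinity uniformly in $|t|\le1$. Testing with $\psi_t$ times a cutoff function gives $2\int|\nabla\psi_t|^2+\int(C-V_t)\psi_t^2\le C$, and Moser iteration bounds $\psi_t$ in $L^\infty$. So along a sequence $t\downarrow0$ we have $\psi_t\to\psi$ in $L^2$ and weakly in $H^1$, with $\psi$ bounded and $\|\psi\|_2=1$. Since $(u_t-u)/t\to Ru\ne0$ as distributions, $Ru$ is a positive multiple of $\psi$. In particular $\psi=0$ a.e. on $\{u=0\}$, and $S$ is a multiple of $\sigma=\psi/u$. We have $\E\sigma^2=1$, and $\E\sigma=0$ because $\int(u_t+u)\psi_t=0$.

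The two equations imply $-\dv(u\nabla u_t-u_t\nabla u)=uu_t\log(u_t/u)$. The right hand side equals $u_t-u$ times a factor lying between $u$ and $u_t$. Dividing by $\|u_t-u\|_2$ we get in the limit
\begin{equation}\label{eq:wr}
-\dv W=u\psi,\qquad W=u\nabla\psi-\psi\nabla u\in L^2.
\end{equation}

3. Let $\phi\in C^1(\R)$ have compactly supported derivative, $\chi(t)=\int_0^t\phi'^2$ and $\sigma_\epsilon=\psi/(u+\epsilon)$. Test (\ref{eq:wr}) with $\chi(\sigma_\epsilon)$ and apply (\ref{eq:lsi}) to $\phi(\sigma_\epsilon)$. Where $\phi'(\sigma_\epsilon)\ne0$ we have $|\psi|\le C(u+\epsilon)$, so both gradient integrands are dominated by $C(|\nabla u|^2+|\nabla\psi|^2)$. Both tend to $\phi'(\sigma)^2|W|^2u^{-2}1_{\{u>0\}}$. Consequently
\begin{equation}\label{eq:1d}
\Ent\phi(\sigma)^2\le2\,\E\Big[\sigma\int_0^\sigma\phi'^2\Big].
\end{equation}
By approximation this holds for all Lipschitz functions $\phi$.

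4. Let $t>0$, $\phi=(\sigma-t)_+$ and $M(t)=\E(\sigma-t)_+^2$. By the Jensen inequality $\Ent\phi^2\ge-M(t)\log\Pb(\sigma>t)$, while the right hand side of (\ref{eq:1d}) equals $2M-tM'$. So either $M$ vanishes eventually, or $-tM'/M\to\infty$. The same applies to $-\sigma$, hence all moments of $\sigma$ are finite. Now take $\phi^2=e^{t\tilde\sigma}$, where $t$ is small and $\tilde\sigma$ is $\sigma$ truncated at $\pm|t|^{-1/2}$. Then (\ref{eq:1d}) reads $\Ent e^{t\tilde\sigma}\le\frac t2\E\sigma e^{t\tilde\sigma}$, and its Taylor expansion is
\[
\frac{t^3}{12}\E\sigma^3+\frac{t^4}{24}(\E\sigma^4-3)\le O(|t|^5).
\]
As $t$ has either sign, $\E\sigma^3=0$ and $\E\sigma^4\le3$.
\end{proof}

\begin{cor}\label{cor:shell}
Let $S$ be a vector whose components are of the form $Rf/f$, and let $\mathsf C=\E SS^T$. Then $\Var|S|^2\le2\tr\mathsf C^2$.
\end{cor}

\begin{proof}
Apply (\ref{eq:kurt}) to $\langle a,S\rangle$ and average over a standard Gaussian vector $a$. This gives $3\E|S|^4\le3((\tr\mathsf C)^2+2\tr\mathsf C^2)$.
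\end{proof}

\section{Carnot groups with prescribed minimizers}

Fix $m\ge2$ and polynomials $\varphi_1,\dots,\varphi_N\ge1$ on the space of traceless symmetric $m\times m$ matrices, each tending to infinity at infinity. For $\lambda\in[1,2]^N$ let $\varphi_\lambda=\max_j\lambda_j\varphi_j$. Matrices carry the Hilbert--Schmidt norm. Given $\gamma>0$ and an integer $q>\max_j\deg\varphi_j$, put
\[
T(\Sigma)=\gamma q\Big(\frac\Sigma{\tr\Sigma}-\frac{\Id}m\Big),\qquad P_j(\Sigma)=(\tr\Sigma)^q\varphi_j(T(\Sigma)),\qquad P_\lambda=\max_j\lambda_jP_j.
\]
Each $P_j$ is a homogeneous polynomial of degree $q$ in the symmetric matrix $\Sigma$. For positive definite $\Sigma$ let
\[
\Phi_\lambda(\Sigma)=\tr\Sigma^{-1}+\log\det\Sigma+\frac1q\log P_\lambda(\Sigma).
\]

\begin{lem}\label{lem:fin}
For every $\eta\in(0,1)$ one can choose $\gamma$ and $q$ so that, for all $\lambda$, every minimizer $\Sigma_*$ of $\Phi_\lambda$ satisfies
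\[
\varphi_\lambda(T(\Sigma_*))<\min\varphi_\lambda+\eta,\qquad P_\lambda(\Sigma)\le P_\lambda(\Sigma_*)\ \text{ whenever }0\le\Sigma\le\Sigma_*.
\]
\end{lem}

\begin{proof}
There is $C_1>0$ such that $\varphi_\lambda(T')\le\varphi_\lambda(T)e^{C_1|T'-T|}$ for all $\lambda$, all $T'$, and all $T$ with $\varphi_\lambda(T)\le\min\varphi_\lambda+1$. Set $\gamma=1/(2C_1)$. We have $\Phi_\lambda=\Phi_0+\frac1q\log\varphi_\lambda(T)$, where $\Phi_0=\tr\Sigma^{-1}+\log\det\Sigma+\log\tr\Sigma$. The function $\Phi_0$ has compact sublevel sets and, by the inequality of arithmetic and geometric means, is minimal at a multiple of $\Id$. A minimizer of $\varphi_\lambda$ can therefore be written as $T(\Sigma)$ with $\Phi_0(\Sigma)\le\min\Phi_0+O(q^{-2})$. So $\log\varphi_\lambda(T(\Sigma_*))\le\log\min\varphi_\lambda+O(q^{-1})$, which gives the first assertion for large $q$.

Let $0\le\Sigma\le\Sigma_*$ and $t=\tr\Sigma/\tr\Sigma_*>0$. The matrix $\Sigma/t-\Sigma_*$ is the difference of $(1/t-1)\Sigma$ and $\Sigma_*-\Sigma$, which are non-negative and have trace $(1-t)\tr\Sigma_*$. Hence $|T(\Sigma)-T(\Sigma_*)|\le2\gamma q(1-t)$ and $P_\lambda(\Sigma)/P_\lambda(\Sigma_*)\le t^qe^{q(1-t)}\le1$.
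\end{proof}

Fix $\eta$, $\gamma$ and $q$. The group depends on three more integers $D$, $r$, $\ell$. Put
\[
d=mD,\quad d_0=D+m,\quad s=2q\ell,\quad n=\lceil e^{\sqrt s}\rceil,\quad L=sn^r,\quad\kappa=L/D^2.
\]
We always take $s>r>d$. Identify $\R^d$ with the space of $m\times D$ matrices. For $\bx=(x_1,\dots,x_r)\in(\R^d)^r$ with mean $\bar x$ let
\[
\hS(\bx)=\frac1r\sum_{a=1}^r(x_a-\bar x)(x_a-\bar x)^T,\qquad\omega_j(\bx)=P_j(\hS(\bx))^\ell.
\]
The polynomials $\omega_j$ are homogeneous of degree $s$, symmetric in the points, and invariant under their simultaneous translation.

Let $F$ be the space of $N$-tuples of polynomials in $\xi\in\R^d$, taken modulo terms of degree greater than $s$. Let $\se_j(x)\in F$ have $j$-th entry $e^{x\cdot\xi}$ and other entries zero. These vectors span $F$, and $x\in\R^d$ acts on $F$ as multiplication by $e^{x\cdot\xi}$. The formula
\[
\omega(\se_{j_1}(x_1)\otimes\dots\otimes\se_{j_r}(x_r))=\omega_{j_1}(\bx)
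\]
defines a linear form on $F^{\otimes r}$ that is invariant under this action. Let
\[
\fn=\bigoplus_{0\le a<b\le r}\fn_{ab},\qquad\fn_{ab}=(F\otimes\R^n)^{\otimes(b-a)}\ \text{ if }b-a<r,\qquad\fn_{0r}=(\R^n)^{\otimes r}.
\]
The product $\fn_{ab}\times\fn_{bc}\to\fn_{ac}$ is the tensor product, followed by contraction with $\omega$ when $(a,c)=(0,r)$, and all other products are zero. This makes $\fn$ a nilpotent associative algebra. The group $\R^d$ acts on it by automorphisms, trivially on $\fn_{0r}$.

Let also $\mathfrak w=(\R^{d_0})^L$. On each of its components $w_i=(w_i',w_i'')\in\R^D\times\R^m$, the matrix $x$ acts by $(w'_i,w_i'')\mapsto(w_i',w_i''+xw_i')$. We define
\[
G=\big((1+\fn)\times\mathfrak w\big)\rtimes\R^d.
\]
Points of $G$ are written as products $g=yx$ with $y=(1+\nu,w)$. In the monomial basis, the Lebesgue measure $d\nu\,dw\,dx$ is a Haar measure. We call $z$ the $\fn_{0r}$-component of $\nu$.

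The first stratum is spanned by the standard basis $X$ of $\R^d$, by the vectors $Y_{aji}=\se_j(0)\otimes\epsilon_i\in\fn_{a-1,a}$, where $\epsilon_i$ is the standard basis of $\R^n$, and by the coordinate vectors $W$ of the components $w_i'$. These generate the Lie algebra. It is graded by assigning degree $1+|\alpha|$ to each tensor factor $\xi^\alpha$, degree $r+s$ to $\fn_{0r}$, and degree $2$ to $w_i''$. So $G$ is stratified. As left invariant fields, the $X$ are the partial derivatives in $x$, the field $Y_{aji}$ is generated by right multiplication of $1+\nu$ by $1+t\,\se_j(x)\otimes\epsilon_i$, and the $W$ differentiate in $w_i$ along the columns of the $d_0\times D$ matrix $M(x)=\binom{\Id}{x}$.

For each $\lambda$ we give $G$ the scalar product in which
\[
\sqrt\kappa\,X,\qquad\lambda_j^\ell Y_{1ji},\qquad Y_{aji}\ \ (a\ge2),\qquad W
\]
form an orthonormal basis. If all $\varphi_j$ are invariant under conjugation by $A\in O(m)$, then $x\mapsto Ax$, $\se_j(x)\mapsto\se_j(Ax)$, $w_i''\mapsto Aw_i''$, $z\mapsto z$ define an isometric automorphism of $G$.

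Finally, with $\zeta(x)=x\min(1,R/|x|)$, a probability density $f$ on $G$ has the truncated covariance
\[
\Sigma_R(f)=\frac12\iint\zeta(x-x')\zeta(x-x')^Tf(g)f(g')\,dg\,dg'.
\]
It is invariant under left translations and continuous on $L^1$.

\begin{thm}\label{thm:main}
One can choose $D$, $r$, $\ell$ and $R$ so that, for every $\lambda\in[1,2]^N$, every minimizer $f$ of $J$ on $G$ satisfies
\[
\varphi_\lambda\big(T(\Sigma_R(f))\big)<\min\varphi_\lambda+\eta.
\]
\end{thm}

\begin{proof}
Multiplication of the $j$-th entry of the first tensor factor by $\lambda_j^\ell$ identifies $G$ with the group built from the polynomials $\lambda_jP_j$, with all the $Y_{aji}$ of unit length. It preserves $x$ and changes $J$ by a constant. We work in the latter group, write $P_j$ for $\lambda_jP_j$, and drop the index $\lambda$ from $P_\lambda$ and $\Phi_\lambda$. All estimates will be uniform in $\lambda$ and $f$. We split the Fisher information as $I=\kappa I_X+I_Y+I_W$.

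Let $\theta\in(0,1/4)$ be small and let $\Sigma_*$ minimize $\Phi$. Choose $D$ so that the set $\Omega=\{x:xx^T\le\Sigma_*\}$ supports a probability density $\rho$ with
\begin{equation}\label{eq:rho}
I_X(\rho)\le D^2(\tr\Sigma_*^{-1}+\theta).
\end{equation}
To obtain $\rho$, take independent Gaussian columns with covariance $(1-\epsilon)\Sigma_*/D$, where $\epsilon$ is small. Multiply the square root of the density by a fixed cutoff function of $xx^T$, and use the law of large numbers as $D\to\infty$. Next choose $r>d$ so that
\begin{equation}\label{eq:r}
((r-1)D-m-1)^2\ge(1-\theta)r^2D^2.
\end{equation}
Then let $\ell\to\infty$. Constants $C$ do not depend on $\ell$, and constants $C_0$ do not depend on $\theta$, $D$, $r$ or $\ell$. Note that $\dim F\le s^C$, $s^C=o(n)$, $\log L=o(s)$ and $Q\le CL$.

\smallskip
1. \emph{Upper bound.} We claim that
\begin{equation}\label{eq:up}
\frac{2\Lambda}L\le\min\Phi+\theta+d_0\log(2\pi e^2)+o(1).
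\end{equation}
We use a test density $\rho(x)f_0(\nu)f_1(w)$. Under $f_1$ the $w_i$ are independent Gaussian vectors with covariance $\Gamma_\rho=\int MM^T\rho$. Then $I_W=Ld_0$ and $H(f_1)=\frac L2\log\det(2\pi e\Gamma_\rho)$. Moreover $\det\Gamma_\rho\le\det\int xx^T\rho\le\det\Sigma_*$, by the Schur complement formula.

On $\Omega^r$ we have $\hS\le\Sigma_*$, so $0\le\omega_j\le\tau:=P(\Sigma_*)^\ell$ by Lemma \ref{lem:fin}. Let $\mathcal C$ be the convex hull of the vectors $\pm\se_j(x)$, $x\in\Omega$. By John's theorem $F$ has a Euclidean norm whose unit ball lies between $\mathcal C$ and $\sqrt{\dim F}\,\mathcal C$. The norm of the linear form $\omega$ is then at most $(\dim F)^r\tau$. Give $\fn_{ab}$ the tensor norm multiplied by $n^{-(r+1)(b-a)}$, and on $\fn_{0r}$ divide it further by $(\dim F)^r\tau$. Let $f_0$ be the standard Gaussian density on the orthogonal sum $\fn$.

For $x\in\Omega$ and $U=\se_j(x)\otimes\epsilon_i$ we have $|U|\le n^{-r-1}$ and $|\nu U|\le n^{-r-1}|\nu|$. Hence $|Y_{aji}\log f_0|\le n^{-r-1}(|\nu|+|\nu|^2)$. As $\dim\fn\le2n^r$, this gives $I_Y\le C/n$. The monomial coordinates of points of $\mathcal C$ are bounded by $C$. So the coordinates of $z$ have variance at most $n^C\tau^2$, and the other coordinates of $\nu$ have variance at most $n^C$. Therefore
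\[
H(f_0)\le n^r(\log\tau+C\log n)=\frac L{2q}\log P(\Sigma_*)+o(L).
\]
Together with (\ref{eq:rho}) and $H(\rho)\le C$ this proves (\ref{eq:up}).

\smallskip
From now on $g=yx$ is a random point distributed according to a minimizer $f$. After a left translation by $(1+\E\nu)^{-1}$ we may assume $\E\nu=0$. By Theorem \ref{thm:kurt},
\begin{equation}\label{eq:apr}
I_X\le C,\qquad I_Y\le CL,\qquad\E|x-\E x|^2\le d\kappa.
\end{equation}
Let $x_1,\dots,x_r$ be independent samples from the conditional distribution of $x$ given $y$, and write $\hS=\hS(\bx)$. Each point $yx_a$ has the density $f$. Since $f$ is bounded and has all moments, the entropies below are finite.

\smallskip
2. \emph{The variables $w$.} Let $S$ be the $d_0\times L$ matrix with columns $S_i=\nabla_{w_i}\log f$. Translations in $w$ are left translations, so Theorem \ref{thm:kurt} applies to every linear combination of entries of $S$. We first normalize $S$, by a variant of the scaling in \cite{Forster}. Let $\mu=L^{-1/2}$, and let $\mathsf B$ minimize
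\[
\log\det\Xi+\mu(\tr\mathsf B-\log\det\mathsf B),\qquad\Xi=\E\,S\mathsf BS^T,
\]
over positive definite $L\times L$ matrices. The minimum exists because, by the first part of (\ref{eq:kurt}), $\log\det\Xi-\frac{d_0}L\log\det\mathsf B$ is bounded below, and $\mu>d_0/L$. For $\tilde S=\Xi^{-1/2}S\mathsf B^{1/2}$ the definition of $\Xi$ and the stationarity condition read
\[
\E\,\tilde S\tilde S^T=\Id,\qquad\E\,\tilde S^T\tilde S=\mu(\Id-\mathsf B).
\]
Thus $\mathsf B\le\Id$ and $\tr(\Id-\mathsf B)=d_0/\mu$. For a unit vector $c\in\R^{d_0}$, the second moment matrix of $\tilde S^Tc$ has trace one and is at most $\mu\Id$. By Corollary \ref{cor:shell}, $\Var|\tilde S^Tc|^2\le2\mu$. Let $\varepsilon=L^{-1/8}$. By polarization and the Chebyshev inequality the event $\mathcal G=\{|\tilde S\tilde S^T-\Id|\le\varepsilon\}$ has probability at least $1-CL^{-1/4}$. On this event $SS^T\ge S\mathsf BS^T\ge(1-\varepsilon)\Xi$. Therefore
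\[
I_W=\E\tr(M^TSS^TM)\ge(1-\varepsilon)\tr(\Xi\Gamma),\qquad\Gamma=\E[1_{\mathcal G}M(x)M(x)^T].
\]

Rotations of the index $i$ are isometric automorphisms, so we may assume that $\mathsf B$ is diagonal. Call $i$ good if $\mathsf B_{ii}\ge1-\varepsilon$, and let $w^\circ$ be the collection of the $w_i$ with good $i$. The number $L'$ of good indices is at least $L-d_0L^{5/8}$, and $\sum_{\rm good}\E S_iS_i^T\le\Xi/(1-\varepsilon)$. Applying (\ref{eq:stam}) with $L'$ diagonal blocks $(1-\varepsilon)^2\Gamma$ we get
\[
\tfrac12I_W+H(w^\circ\,|\,\text{other coordinates})\ge\tfrac{L'}2\log\det\big(2\pi e^2(1-\varepsilon)^2\Gamma\big).
\]
Let $x_*=\E[x\,|\,\mathcal G]$ and $\Sigma'=\E[(x-x_*)(x-x_*)^T\,|\,\mathcal G]$, so that $\det\Gamma=\Pb(\mathcal G)^{d_0}\det\Sigma'$. By (\ref{eq:apr}), $\Sigma'\le CL\,\Id$. Also $\Sigma'\ge C^{-1}\Id$, since one-dimensional projections of $x$ have densities bounded by $I_X^{1/2}$. Hence $|\log\det\Sigma'|\le C\log L$ and
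\begin{equation}\label{eq:w}
\frac2L\Big(\tfrac12I_W+H(w^\circ\,|\,\text{other coordinates})\Big)\ge d_0\log(2\pi e^2)+\log\det\Sigma'-o(1).
\end{equation}
The point of this step is that $\Sigma'$ is the covariance of $x$ itself, and not of $x$ given $y$.

\smallskip
3. \emph{The variables $z$.} Fix $j$ and a multi-index $\iota=(i_1,\dots,i_r)$. Let $\epsilon_\iota$ be the corresponding basis vector of $\fn_{0r}$, and put
\[
U_a=\se_j(x_a)\otimes\epsilon_{i_a}\in\fn_{a-1,a},\qquad Z_b=U_1\cdots U_b\in\fn_{0b}.
\]
Then $Z_r=\omega_j(\bx)\epsilon_\iota$. For $b-a<r$ let $\nu_{ab}$ denote the single coordinate of $\nu$ along the monomial $Y_{a+1,j,i_{a+1}}\cdots Y_{b,j,i_b}$. We have $|\nabla\nu_{a-1,a}|=1$ and $|\nabla\nu_{0b}|=|\nu_{0,b-1}|$ for $2\le b<r$. Since $\E\nu=0$, (\ref{eq:poinc}) gives inductively
\[
\E\nu_{a-1,a}^2\le1,\qquad\E\nu_{0b}^2\le1\quad(b<r).
\]

Condition on $\bx$, write $\E_\bx$ for the conditional expectation, and let $h(U)$ be the entropy of the position of $y$ on the line $y\exp(\R U)$, given this line. The vectors $Z_{b-1},U_b,Z_b$ span a Heisenberg algebra. On each left coset of the corresponding subgroup, $\nu_{0,b-1}$ and $\nu_{b-1,b}$ are the horizontal coordinates up to additive constants. Averaging (\ref{eq:lw}) over the cosets we obtain, for $2\le b\le r$,
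\[
h(Z_b)\ge2h(Z_{b-1})+2h(U_b)-\tfrac12\E_\bx(\nu_{0,b-1}^2+\nu_{b-1,b}^2)-C.
\]
By iteration $h(Z_r)\ge-\mathcal E_j$, where, with some constants $0<c_a\le2^r$,
\[
\mathcal E_j=C\Big(1+\E_\bx\sum_a(\nu_{0,a-1}^2+\nu_{a-1,a}^2)\Big)-\sum_ac_ah(U_a),\qquad\nu_{00}=0.
\]
We take $C$ so large that $\mathcal E_j\ge0$, which is possible since $h(U_a)\le1+\frac12\E_\bx\nu_{a-1,a}^2$. As $h(\epsilon_\iota)=h(Z_r)+\log\omega_j(\bx)$, we conclude that
\[
h(\epsilon_\iota)\ge\max_j\log\omega_j(\bx)-\sum_j\mathcal E_j.
\]

It remains to bound $\E h(U_a)$ from below. If we conditioned on $x_a$ only, this entropy would be at least $-C\log L$, by (\ref{eq:stam}) and the bound on $I_Y$. Conditioning on the other points lowers it by at most their mutual information with $y$, given $x_a$. This is at most $(r-1)(H(x)-H(x\,|\,y))\le C\log L$, by (\ref{eq:apr}) and (\ref{eq:stam}). Hence $\E\mathcal E_j\le C\log L$. Since conditioning does not increase entropy,
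\begin{equation}\label{eq:z}
\frac2L\sum_\iota H(z_\iota\,|\,\text{other coordinates})\ge\frac2L\sum_\iota\E h(\epsilon_\iota)\ge\frac1q\E\log P(\hS)-o(1).
\end{equation}

\smallskip
4. \emph{The remaining variables.} Let $G'$ be the quotient of $G$ by the normal subgroup of the variables $z$ and $w^\circ$. It is a Carnot group of homogeneous dimension $Q'\le s^Cn^{r-1}+CL^{5/8}$, and the marginal $f'$ of $f$ on $G'$ satisfies $I(f')\le Q$.

For every monomial basis vector $U$ of its Lie algebra and $|t|\le1$, the point $\exp(tU)$ is at distance at most $e^{s^C}$ from the identity. Indeed, by Lagrange interpolation every monomial of $F$ is a combination of vectors $\se_j(x)$, $x\in\{0,\dots,s\}^d$, with coefficients at most $e^{s^C}$. The element $1+c\,\se_j(x)\otimes\epsilon_i$ is the conjugate of $\exp(cY_{aji})$ by $x$. Tensor monomials are reached by the identity $1+UU'=(1+U)(1+U')(1+U)^{-1}(1+U')^{-1}$ for $U\in\fn_{ab}$, $U'\in\fn_{bc}$. The variables $x$ and $w$ need at most one commutator.

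The products of all $\exp(t_UU)$, $t_U\in[0,1]$, taken in the order of degrees, fill a set of measure one. So the ball of radius $Q'e^{s^C}$ has measure at least one, and (\ref{eq:H}) gives
\begin{equation}\label{eq:rest}
H(f')\ge-Q's^C=-o(L).
\end{equation}

\smallskip
5. \emph{The variable $x$.} After an orthogonal change of coordinates in $(\R^d)^r$ we have $r\hS=\mathsf X\mathsf X^T$, where $\mathsf X$ is an $m\times(r-1)D$ matrix of coordinates. Let $\mathsf A=\mathsf X\mathsf X^T+\epsilon\Id$. The vector field $\mathsf A^{-1}\mathsf X$, familiar from \cite{EM}, satisfies $|\mathsf A^{-1}\mathsf X|^2\le\tr\mathsf A^{-1}$ and
\begin{align*}
\dv(\mathsf A^{-1}\mathsf X)&=\big((r-1)D-\tr\mathsf X^T\mathsf A^{-1}\mathsf X\big)\tr\mathsf A^{-1}-|\mathsf A^{-1}\mathsf X|^2\\
&\ge((r-1)D-m-1)\tr\mathsf A^{-1}.
\end{align*}
The Fisher information of $(y,\bx)$ in the variables $\bx$ equals $rI_X$. Integrate by parts, use the Cauchy inequality and let $\epsilon\to0$. In view of (\ref{eq:r}),
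\begin{equation}\label{eq:x}
\frac{\kappa I_X}L=\frac{I_X}{D^2}\ge(1-\theta)\,\E\tr\hS^{-1}.
\end{equation}

\smallskip
6. \emph{Conclusion.} By the chain rule, $H(f)$ is at least the sum of $H(f')$ and the conditional entropies in (\ref{eq:w}) and (\ref{eq:z}). Adding (\ref{eq:w})--(\ref{eq:x}) and comparing with (\ref{eq:up}) we find
\begin{equation}\label{eq:sum}
\E\big(\Phi(\hS)-\theta\tr\hS^{-1}\big)+\log\det\Sigma'-\E\log\det\hS\le\min\Phi+\theta+o(1).
\end{equation}
Let $\mathcal G'$ be the event that all the points $yx_a$ belong to $\mathcal G$, and set
\[
\hat A=\frac1r\sum_a(x_a-x_*)(x_a-x_*)^T\ge\hS,\qquad\mathcal D=\tr(\Sigma'^{-1}\hat A)-m-\log\det(\Sigma'^{-1}\hS).
\]
Then $\E1_{\mathcal G'}\hat A\le\Sigma'$. The complement of $\mathcal G'$ has probability at most $CL^{-1/4}$. Since $\E\tr\hS\le CL$, the Jensen inequality shows that this complement contributes at most $o(1)$ to $\E\log\det\hS$. Hence
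\[
\E1_{\mathcal G'}\mathcal D\le\log\det\Sigma'-\E\log\det\hS+o(1).
\]
Furthermore $\tr\Sigma^{-1}\le2(\Phi(\Sigma)-\min\Phi)+C_0$. So for large $\ell$, (\ref{eq:sum}) gives
\begin{equation}\label{eq:def}
\E(\Phi(\hS)-\min\Phi)+\E1_{\mathcal G'}\mathcal D\le C_0\theta.
\end{equation}
For both $B=\hS$ and $B=\hat A$ we have $\mathcal D\ge\tr(\Sigma'^{-1}B)-m-\log\det(\Sigma'^{-1}B)\ge0$, and therefore
\[
|B-\Sigma'|\le C_0|\Sigma'|(\mathcal D+\sqrt{\mathcal D}).
\]
By (\ref{eq:def}) there is an outcome in $\mathcal G'$ with $\Phi(\hS)-\min\Phi+\mathcal D\le C_0\theta$. For small $\theta$ it follows that $|\Sigma'|\le C_0$, and that $\Sigma'$ is within $C_0\sqrt\theta$ of the set $\{\Phi\le\min\Phi+C_0\theta\}$. Using (\ref{eq:def}) once more, $\E1_{\mathcal G'}|\hat A-\Sigma'|\le C_0\sqrt\theta$.

Let $\mathcal G''=\mathcal G'\cap\{|\hat A-\Sigma'|\le1\}$. This event is symmetric in the $x_a$, has probability at least $1-C_0\sqrt\theta$, and on it $|x_a-x_*|\le R/2$ with $R=C_0\sqrt r$. Moreover
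\[
\E1_{\mathcal G''}|x_1-x_*|^2=\E1_{\mathcal G''}\tr\hat A\ge\tr\Sigma'-C_0\sqrt\theta.
\]
Thus, for the conditional density $f_{\mathcal G}=1_{\mathcal G}f/\Pb(\mathcal G)$, the region $|x-x_*|>R/2$ contributes at most $C_0\sqrt\theta$ to $\int|x-x_*|^2f_{\mathcal G}$. This implies $|\Sigma_R(f_{\mathcal G})-\Sigma'|\le C_0\sqrt\theta$. Since $R$ does not depend on $\ell$ and $\|f-f_{\mathcal G}\|_1\to0$, for large $\ell$ the matrix $\Sigma_R(f)$ is within $C_0\sqrt\theta$ of $\{\Phi\le\min\Phi+C_0\theta\}$. For small $\theta$ the theorem now follows from Lemma \ref{lem:fin} and compactness.
\end{proof}

\section{Symmetry breaking and non-uniqueness}

Let $G$ be the group of Theorem \ref{thm:main}, let $\GG=G\times\R^k$, and let $\mathbf Q=Q+k$. For a set $E\subset\GG$ of volume $V=V_k$ put $T(E)=T(\Sigma_R(f_E))$. This matrix does not change under left translations of $E$, and is continuous with respect to convergence in measure.

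\begin{cor}\label{cor:main}
Given $p_0\ge1$, for all sufficiently large $k$ and every $\lambda$ there is $c>c_{p_0}(\GG)$ with the following property. Every set of volume $V$ with $\Per(E)\le cV^{1-1/\mathbf Q}$, in particular every isoperimetric set of volume $V$, satisfies
\[
\varphi_\lambda(T(E))<\min\varphi_\lambda+\eta.
\]
\end{cor}

\begin{proof}
Take $c=c_{p_0}(\GG)+V^{1/\mathbf Q}/k$. Suppose the inequality fails for sets $E_k$ along a sequence $k\to\infty$, with $\lambda^{(k)}\to\lambda$. By Theorem \ref{thm:lim}, translates of $f_{E_k}$ converge on a subsequence to a minimizer of $J$. This minimizer contradicts Theorem \ref{thm:main}. Isoperimetric sets are included since $\mathcal S_1\le c_1\le c_{p_0}$.
\end{proof}

\begin{thm}\label{thm:sym}
Let $K$ be a compact Lie group and let $p_0\ge1$. There is a Carnot group $\GG$ of homogeneous dimension greater than $p_0$, and a faithful action of $K$ on $\GG$ by isometric automorphisms, with the following property. If $1\le p\le p_0$, $u$ is an extremal of (\ref{eq:sob}) on $\GG$, and $A\in K\setminus\{1\}$, then $u\circ A$ is not equivalent to $u$. In particular, $A$ maps no isoperimetric set onto a left translate of itself.
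\end{thm}

\begin{proof}
Let $K\subset O(m_0)$, and let it act on $\R^m=\R\oplus(\R^{m_0})^{m_0}$, trivially on the first summand. Let $v_0=(1,\epsilon_1,\dots,\epsilon_{m_0})$, where the $\epsilon_i$ form a basis of $\R^{m_0}$, and let $T_0$ be the traceless part of $v_0v_0^T$. A matrix $T$ close to $T_0$ has a simple top eigenvalue with an eigenvector $v$ close to $v_0$. If $A\in K$ commutes with $T$, then $Av=\pm v$. The first coordinate shows that $Av=v$, and the others then show that $A=1$. So all matrices near the orbit of $T_0$ have trivial stabilizer.

Let $\pi_1,\dots,\pi_M$ be $K$-invariant polynomials that separate the orbits, one of them being $|T|^2$. Take $N=1$, $\lambda=1$ and $\varphi_1=1+\sum_i(\pi_i-\pi_i(T_0))^2$. Choose $\eta$ so that $\varphi_1(T)<1+\eta$ forces the stabilizer of $T$ to be trivial. Let $\GG$ and $c$ be given by Corollary \ref{cor:main}. The group $K$ acts on $\GG$, trivially on $\R^k$, and $T(AE)=AT(E)A^T$. Hence, if $A\ne1$ maps a set $E$ onto a left translate of itself, then
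\begin{equation}\label{eq:gap}
\Per(E)\ge c|E|^{1-1/\mathbf Q}.
\end{equation}
This follows from the corollary when $|E|=V$, and by dilation for any finite volume.

Suppose that $u\circ A=b\,u(g\,\delta_t(\cdot))$. Comparison of the $L^{p^*}$-norms gives $|b|^{p^*}=t^{\mathbf Q}$. Then the function $\tau\mapsto\tau^{p^*}|\{|u|>\tau\}|$ is invariant under $\tau\mapsto|b|\tau$. It is not identically zero and tends to zero at $0$ and at $\infty$, so $|b|=t=1$. Consequently all level sets of $|u|$ satisfy (\ref{eq:gap}). Since $c>c_p(\GG)$, property (3) of Section 2 shows that $u$ is not an extremal.
\end{proof}

\begin{thm}\label{thm:non}
For every $N\ge2$ there is a Carnot group that contains $N$ pairwise non-congruent isoperimetric sets of the same volume.
\end{thm}

\begin{proof}
1. Let $m=2$, and let $p_1,\dots,p_N$ be the Lagrange polynomials for the nodes $1,\dots,N$. Choose disjoint closed intervals $\Delta_i$, centered at the nodes, such that $p_i^2\ge1-\frac1{2N}$ on $\Delta_i$. With $t=|T|^2$ let
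\[
\varphi_j(T)=1+2p_j(t)^2+b\prod_{i=1}^N(t-i)^2,
\]
where $b$ is so large that all $\varphi_j\ge6$ when $t\notin\bigcup\Delta_i$. Let $\eta=1/N$ and let $\GG$ be given by Corollary \ref{cor:main} with $p_0=1$.

For $a$ in the simplex $\{a_i\ge0,\ \sum a_i=1\}$ take $\lambda_i=2-a_i$. At $t=i$ we have $\varphi_\lambda=3\lambda_i$, so $\min\varphi_\lambda\le6-3/N$. Thus every isoperimetric set of volume $V$ satisfies $\varphi_\lambda(T(E))<6-2/N$. It follows that $|T(E)|^2\in\Delta_i$ for some $i$. For this $i$ we have $a_i>0$, since otherwise $\varphi_\lambda(T(E))\ge2(3-1/N)$.

Let $\mathcal A_i$ be the set of those $a$ for which some isoperimetric set of volume $V$ has $|T(E)|^2\in\Delta_i$. If $a^{(n)}\to a$, then isoperimetric sets for $a^{(n)}$ form a minimizing sequence for $a$. So $\mathcal A_i$ is closed by Corollary \ref{cor:cpt}. Every face of the simplex is covered by the sets $\mathcal A_i$ that correspond to its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma all $\mathcal A_i$ have a common point. For the corresponding scalar product there are $N$ isoperimetric sets of volume $V$ with distinct values of $|T(E)|$.

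2. It remains to show that isometries preserve $|T(E)|$. By property (4) it suffices to consider an isometric automorphism $\Psi$. Let $\mathfrak h=\fn\oplus\mathfrak w\oplus\R^k$, and let $\mathfrak h_1$ be its intersection with the first stratum. If $U\in\mathfrak h_1$, then $\ad_U^{s}=0$, since $\mathfrak h$ is an ideal of nilpotency class $r<s$. If $U$ is horizontal with a component $x\ne0$ in $\R^d$, then $\ad_U^s\ne0$, since $(x\cdot\xi)^s\ne0$ in $F$. So $\Psi$ preserves $\mathfrak h_1$, the ideal $\mathfrak h$ that it generates, and its orthogonal complement $\R^d$. Hence it acts on the variable $x$ by some $O\in O(d)$.

Because the $\omega_j$ are symmetric, the coordinates of the brackets
\[
[e^{\ad x_1}U_1,[e^{\ad x_2}U_2,\dots,e^{\ad x_r}U_r]\dots],\qquad U_a\in\mathfrak h_1,
\]
as functions of $\bx$, span the same space as $\omega_1,\dots,\omega_N$. This space is therefore invariant under $O$.

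Let $\mathsf C$ be the full $d\times d$ covariance matrix of the points $x_1,\dots,x_r$. Then $\hS=\Pi\mathsf C$, where $\Pi$ is the partial trace over $\R^D$. Since $r>d$, every non-negative matrix $\mathsf C$ occurs. Thus conjugation by $O$ preserves the set of directions in which all the polynomials $P_j(\Pi\mathsf C)$ are constant. This set is $\ker\Pi$. Indeed, let $P_j$ be constant in a direction $B$. As $P_j\not\equiv0$ vanishes on traceless matrices, $\tr B=0$. As $\varphi_j$ tends to infinity, $B=0$.

Conjugation by $O$ is orthogonal, and $\Pi$ is a multiple of an isometry on $(\ker\Pi)^\perp$. So the conjugation preserves both $|\Pi\mathsf C|$ and $\tr\Pi\mathsf C=\tr\mathsf C$. Apply this to the full truncated covariance of $f_E$, whose image under $\Pi$ is $\Sigma_R(f_E)$. Since $|T(\Sigma)|$ depends only on $|\Sigma|$ and $\tr\Sigma$, we get $|T(\Psi E)|=|T(E)|$.
\end{proof}

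\begin{rem}
By Theorem \ref{thm:main}, the minimizers of $J$ on the factor $G$ in Theorem \ref{thm:sym} break the symmetry in the same way. The groups constructed here have very large step and dimension, which we have not estimated. The smallest step in which symmetry can break is not known to us; in particular, the method says nothing about groups of step two. We also leave open whether extremals with $p>1$ can be non-unique modulo all isometries, as isoperimetric sets are in Theorem \ref{thm:non}.
\end{rem}

\end{document}
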